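\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\negl}{O(M^{-\infty})}

\title{High energy solutions of the planar logarithmic Choquard equation without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the equation
$$-\Delta u+a(x)u+(\log|\cdot|*u^2)u=0\qquad\text{in }\R^2$$
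with a bounded potential $a$ of arbitrary sign. Cabrera, Cingolani and Weth found solutions of arbitrarily high energy when $a$ is periodic or has certain other symmetries. We replace symmetry by a local condition on the average of $a$ over unit discs. In particular, high energy solutions exist for an open and dense set of bounded $C^1$ potentials, and for every $C^1$ potential with $a(x)=a_\infty+o(|x|^{-1/2})$ at infinity. They also exist, with an explicit limit profile, for every bounded periodic potential. On the other hand, we show that they may fail to exist even if $a$ is not monotone in any direction.
\end{abstract}

\section{Introduction}

This paper deals with the logarithmic Choquard equation
\begin{equation}\label{eq}
-\Delta u+a(x)u+(\log|\cdot|*u^2)u=0\qquad\text{in }\R^2,
\end{equation}
where $a\in L^\infty(\R^2)$. It is obtained from the Schr\"odinger--Poisson system $-\Delta u+au+wu=0$, $\Delta w=2\pi u^2$ by eliminating $w$. Since the kernel is unbounded at infinity, one works in the space
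$$X=\Big\{u\in H^1(\R^2):\ \|u\|_X^2:=\|u\|_{H^1}^2+\int\log(1+|x|)u^2<\infty\Big\},$$
introduced by Stubbe \cite{St}. By a solution of \eqref{eq} we mean a critical point in $X$ of
$$\Phi(u)=\frac12\int\big(|\nabla u|^2+au^2\big)+\frac14V_0(u),\qquad V_0(u)=\iint\log|x-y|\,u^2(x)u^2(y)\,dx\,dy .$$
We say that \eqref{eq} has \emph{high energy solutions} if $\Phi$ is unbounded above on the set of solutions.

Cingolani and Weth \cite{CW} obtained high energy solutions for positive $\Z^2$-periodic potentials; see also \cite{DW}. Cabrera, Cingolani and Weth \cite{CCW} removed the sign condition by means of a new equivariant Ljusternik--Schnirelmann theory. Their theorem covers every $a\in L^\infty(\R^2)$ that is invariant under a lattice, under a nontrivial rotation, or under both a reflection and a translation along its axis. The symmetry is the source of compactness in these papers.

Without symmetry, ground states of related equations are known for asymptotically periodic potentials \cite{CCT} and for unbounded ones \cite{MS,DX,LYY}, and semiclassical states are constructed in \cite{BCS}. The recent multiplicity result of \cite{LYY} requires a radial potential. We know of no result giving high energy solutions of \eqref{eq} for a fixed bounded potential without symmetry, and our purpose is to provide one.

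Some hypothesis is needed. If $a$ is Lipschitz, every solution satisfies $\int u^2\nabla a=0$, so there is no nontrivial solution when $\partial_1a>0$. Our hypothesis concerns the \emph{disc average}
$$A(\xi)=\frac1\pi\int_{B_1(\xi)}a(x)\,dx .$$
The reason is that the solutions we construct oscillate faster and faster, while their mass spreads uniformly over a disc of radius one. Put $\rho_*=\frac1\pi1_{B_1}$ and write $|\cdot|_p$ for the $L^p$ norm. We call a sequence $(u_k)_{k\ge k_0}$ of solutions a \emph{disc sequence with centres $\xi_k$} if
$$\frac{\Phi(u_k)}{16k^2}\to1,\qquad \frac{|u_k|_2^2}{16k}\to1,\qquad \frac{u_k^2(\cdot+\xi_k)}{|u_k|_2^2}\wto\rho_* .$$
For probability densities, $\wto$ denotes convergence against bounded continuous functions. The profile $\rho_*$ is the spatial density of the Kapchinsky--Vladimirsky distribution of beam physics.

Our approach treats the mass and the position of a solution as three parameters. Morse theory gives a constrained critical point with energy at most about $16k^2$ and Morse index at least about $k$. An eigenvalue count with the sharp semiclassical constant shows that these two properties force the density to be close to $\rho_*$. Pohozaev identities then show that the Lagrange multipliers vanish. Combining Morse indices with eigenvalue bounds is an idea of Bahri and Lions \cite{BL} and Tanaka \cite{Ta}, who used it to estimate critical values. Here it determines the shape of the critical points.

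Our main result is the following. It assumes nothing about $a$ at infinity beyond boundedness.

\begin{theorem}\label{thm:main}
Let $a\in L^\infty(\R^2)$, let $\Lambda\subset\R^2$ be bounded and open, and let $a$ be of class $C^1$ near $\overline\Lambda+\overline{B_1}$. Assume that $\nabla A\ne0$ on $\partial\Lambda$ and $\deg(\nabla A,\Lambda,0)\ne0$. Then \eqref{eq} has a disc sequence with centres $\xi_k\in\Lambda$ and $\nabla A(\xi_k)\to0$.
\end{theorem}

Degree conditions of this kind are familiar from singular perturbation theory \cite{Li}, but \eqref{eq} has no small parameter. Conversely, for $C^1$ potentials the centres of any disc sequence can accumulate only at critical points of $A$; see Section \ref{sec:high}. The same construction covers the following classes of potentials.

\begin{theorem}\label{thm:classes}
Let $a\in C^1(\R^2)\cap L^\infty(\R^2)$. Then \eqref{eq} has a disc sequence in each of the following cases, where $a_\infty\in\R$ is arbitrary.
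\begin{itemize}
\item[(i)] There is a bounded open set $\Lambda$ with $\min_{\overline\Lambda}A<\min_{\partial\Lambda}A$ or $\max_{\overline\Lambda}A>\max_{\partial\Lambda}A$.
\item[(ii)] $a(x)\to a_\infty$ as $|x|\to\infty$, and $A$ is not constant.
\item[(iii)] $a(x)=a_\infty+o(|x|^{-1/2})$ as $|x|\to\infty$, or $a-a_\infty\in L^4(\R^2)$.
\end{itemize}
Condition (i) is stable under $L^\infty$-small perturbations. Every bounded $C^1$ potential satisfies it after a compactly supported perturbation of arbitrarily small $C^1$ norm.
\end{theorem}

For periodic potentials no regularity is needed. We recover the multiplicity statement of \cite[Theorem 1.1]{CCW} and add a description of the solutions.

\begin{theorem}\label{thm:per}
If $a\in L^\infty(\R^2)$ is periodic with respect to a lattice, then \eqref{eq} has a disc sequence.
\end{theorem}

The strongest statement one could hope for is that monotonicity of $a$ in some direction is the only obstruction to high energy solutions. This is false.

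\begin{theorem}\label{thm:no}
There is a universal $\eps_0>0$ with the following property. If $a\in C^2(\R^2)\cap W^{1,\infty}(\R^2)$ is nonconstant and $|D^2a|\le\eps_0|\nabla a|$ in $\R^2$, then \eqref{eq} has no high energy solutions. There are such potentials for which $\nabla a/|\nabla a|$ takes every value in $S^1$.
\end{theorem}

We do not settle whether every bounded potential with a limit at infinity admits high energy solutions. Theorem \ref{thm:classes} leaves out potentials that are not $C^1$, as well as nonconstant potentials with constant disc average. The latter exist: $J_0(j|x|)$ with $J_1(j)=0$, $j>0$, is an example, and it decays like $|x|^{-1/2}$.

Section \ref{sec:morse} contains the abstract critical point theorem and Section \ref{sec:setting} the analytic estimates. Theorems \ref{thm:main}--\ref{thm:per} are proved in Section \ref{sec:high}, and Theorem \ref{thm:no} in Section \ref{sec:no}.

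\section{Morse theory for even functions with parameters}\label{sec:morse}

\subsection{The abstract result}

Let $Z$ be the quotient of $\R^d$ by a discrete, possibly trivial, group of translations. We write $\check H^*$ for \v Cech cohomology with coefficients in $\Z_2$.

\begin{definition}
Let $O\subset Z$ be open, $g_1,\dots,g_m\in C^2(O)$ with $m\ge0$, and $\epsilon_i\in\{\pm1\}$. Put
$$n_i=\epsilon_i\nabla g_i,\qquad N=\{z\in O: g_i(z)\le0\text{ for all }i\},\qquad\partial_iN=N\cap\{g_i=0\}.$$
We call $N$ a \emph{block} if it is compact, $n_i\neq0$ on $\partial_iN$, and $n_i\cdot n_j\ge0$ on $N$ for all $i,j$. Its exit set $N^-$ is the union of the faces $\partial_iN$ with $\epsilon_i=-1$. The block is \emph{essential} if $\check H^*(N,N^-)\ne0$.
\end{definition}

Let $\mathcal C(z)$ be the convex cone generated by the vectors $n_i(z)$ with $z\in\partial_iN$. Thus $\mathcal C(z)=\{0\}$ in the interior of $N$. Since
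\begin{equation}\label{cone}
\Big|\sum\lambda_in_i\Big|^2\ge\sum\lambda_i^2|n_i|^2\qquad\text{for }\lambda_i\ge0,
\end{equation}
the set $\{(z,p):z\in N,\ p\in\mathcal C(z)\}$ is closed.

\begin{theorem}\label{thm:abs}
Let $N$ be an essential block, $S_E$ the unit sphere of a finite-dimensional Euclidean space $E$, and $f\in C^2(S_E\times O)$ even in the first variable. Let $k>d+1$. Let $\gamma:S^{k-1}\times N\to S_E$ be continuous, odd in the first variable, and homotopic through such maps to a map independent of the second variable. Assume that $f(\gamma(y,z),z)\le c$ for all $y,z$. Then there is $(v,z)\in S_E\times N$ such that
$$f(v,z)\le c,\qquad d_vf(v,z)=0,\qquad -\nabla_zf(v,z)\in\mathcal C(z),$$
and $d^2_vf(v,z)\le0$ on a subspace of $T_vS_E$ of dimension $k-1-d$.
\end{theorem}

Essential blocks are supplied by the next lemma, a variant of the construction of Gromoll and Meyer \cite{GM}.

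\begin{lemma}\label{lem:block}
Let $\Lambda\subset\R^2$ be bounded and open and let $A$ be $C^2$ near $\overline\Lambda$. If $\nabla A\ne0$ on $\partial\Lambda$ and $\deg(\nabla A,\Lambda,0)\ne0$, then there is an essential block $N\subset\Lambda$ with $n_i\cdot\nabla A>0$ on each $\partial_iN$.
\end{lemma}

\subsection{Proofs of Theorem \ref{thm:abs} and Lemma \ref{lem:block}}

We use the Morse relations \cite[Theorem 3.3]{CZ}. If $(\mathcal M,\mathcal M^-)$ is a compact index pair for the negative gradient flow of a Morse function having $m_q$ critical points of index $q$ in $\mathcal M\setminus\mathcal M^-$, then
\begin{equation}\label{morse}
m_q\ge\dim\check H^q(\mathcal M,\mathcal M^-),\qquad\sum(-1)^qm_q=\sum(-1)^q\dim\check H^q(\mathcal M,\mathcal M^-).
\end{equation}
A compact set defined by finitely many inequalities, whose faces the flow crosses transversally, forms an index pair with the union of its outgoing faces.

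\begin{proof}[Proof of Theorem \ref{thm:abs}]
We regard $f$ as a function on $\mathbb P\times O$, where $\mathbb P=S_E/\{\pm1\}$. Fix $T$ with $T|n_i|>\max_{\mathbb P\times N}|\nabla_zf|$ on each $\partial_iN$. For $\tau>0$ choose a smooth nondecreasing $\psi:\R\to[0,\tau]$ that vanishes on $(-\infty,-\tau]$ and has $\psi'(0)=T$. Then $F=f+\sum\epsilon_i\psi(g_i)$ satisfies
$$\nabla_zF\cdot n_i\ge T|n_i|^2-|\nabla_zf||n_i|>0\qquad\text{on }\mathbb P\times\partial_iN .$$
Let $\tilde F$ be a smooth Morse function with $\|\tilde F-F\|_{C^2(\mathbb P\times N)}\le\tau$ and $\nabla_z\tilde F\cdot n_i>0$ on these faces. Choose a regular value $c'$ between $c+(m+1)\tau$ and $c+(m+2)\tau$. The sets
$$\mathcal M=(\mathbb P\times N)\cap\{\tilde F\le c'\},\qquad\mathcal M^-=\mathcal M\cap(\mathbb P\times N^-)$$
form an index pair for $-\nabla\tilde F$.

Let $\omega$ generate $\check H^1(\mathbb P)$ and let $0\ne\alpha\in\check H^j(N,N^-)$. The map
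$$\R P^{k-1}\times(N,N^-)\to\mathbb P\times(N,N^-),\qquad([y],z)\mapsto([\gamma(y,z)],z),$$
factors through $(\mathcal M,\mathcal M^-)$. It is homotopic to $\gamma_0\times\mathrm{id}$, where $\gamma_0$ is induced by an odd map, so that $\gamma_0^*\omega$ generates $\check H^1(\R P^{k-1})$. By the K\"unneth formula, the pullback of $\omega^{k-1}\times\alpha$ is nonzero. Hence $\check H^{k-1+j}(\mathcal M,\mathcal M^-)\ne0$, and by \eqref{morse} $\tilde F$ has a critical point $(v_\tau,z_\tau)\in\mathcal M$ of index at least $k-1$.

The negative space of its Hessian meets $T_{v_\tau}\mathbb P$ in dimension at least $k-1-d$. The function $F-f$ does not depend on $v$. Moreover $|\nabla_zf+\sum\lambda_in_i|\le\tau$ at this point, where $\lambda_i=\psi'(g_i(z_\tau))\ge0$ vanishes unless $g_i(z_\tau)>-\tau$. Letting $\tau\to0$ along a subsequence and using \eqref{cone}, we obtain the assertion.
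\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Let $K$ be the compact set of critical points of $A$ in $\Lambda$. Choose a smooth $\eta:\Lambda\to[0,1]$ that vanishes near $K$ and equals $1$ outside a compact subset of $\Lambda$. Choose $\eps>0$ with $\eps|\nabla\eta|\le\frac12|\nabla A|$. By Sard's theorem there are $t_0<\dots<t_l$ outside $A(K)$ with $A(K)\subset(t_0,t_l)$ and $t_j-t_{j-1}<\eps$. Define $N_j\subset\Lambda$ by
$$g_1=A+\eps\eta-t_j,\quad\epsilon_1=1,\qquad g_2=t_{j-1}-A,\quad\epsilon_2=-1.$$
Since $\eta<1$ on $N_j$, this set is compact. Its faces do not meet $K$, and we have $n_2=\nabla A$ and $n_1\cdot\nabla A\ge\frac12|\nabla A|^2$. So $N_j$ is a block with $n_i\cdot\nabla A>0$ on the faces.

The interiors of the $N_j$ are disjoint and cover $K$, so $\nabla A$ has nonzero degree on one of them. Apply \eqref{morse} to a Morse function that is $C^1$-close to $A$. It shows that this degree is the Euler characteristic of $(N_j,N_j^-)$. Hence $N_j$ is essential.
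\end{proof}

\section{The functional-analytic setting and estimates for large mass}\label{sec:setting}

We recall from \cite[Section 2]{CW} that $X$ embeds compactly in $L^p(\R^2)$ for $2\le p<\infty$, and that $V_0$ comes from a bounded quadrilinear form on $X$. Also, $C_c^\infty(\R^2)$ is dense in $X$. Let $S=\{v\in X:|v|_2=1\}$. For $v\in S$ we always write
$$\rho=v^2,\qquad U=\log|\cdot|*\rho,\qquad\rho(\Omega)=\int_\Omega\rho .$$

\subsection{The logarithmic energy}

Put $\cB(g_1,g_2)=\iint\log|x-y|\,g_1(x)g_2(y)\,dx\,dy$. The potential $\log|\cdot|*\rho_*$ equals $\frac12(|x|^2-1)$ in $B_1$ and $\log|x|$ outside. Thus
\begin{equation}\label{disc}
\log|\cdot|*\rho_*\le\tfrac12(|x|^2-1),\qquad\cB(\rho_*,\rho_*)=-\tfrac14 .
\end{equation}
For $\ell>0$ we split $\log|x|=L_\ell(x)-K_\ell(x)$ with $L_\ell(x)=\frac12\log(\ell^2+|x|^2)$. Then $K_\ell\ge0$ and $|K_\ell|_2=C\ell$. The Gagliardo--Nirenberg inequality $|\rho|_2\le C|\nabla v|_2$ gives
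\begin{equation}\label{split}
L_\ell*\rho-C\ell|\nabla v|_2\le U\le L_\ell*\rho\qquad\text{for }v\in S.
\end{equation}
In particular $U(x)\to\infty$ as $|x|\to\infty$. Taking $\ell=1/|\nabla v|_2$ gives $V_0(v)\ge-\log|\nabla v|_2-C$. Consequently, for $M\ge2$,
\begin{equation}\label{grad}
|\nabla v|_2^2\le C_0M\max\{1,-V_0(v)\}\quad\Longrightarrow\quad|\nabla v|_2^2\le CM\log M,
\end{equation}
where $C$ depends only on $C_0$.

Let $\hat g(\zeta)=\int e^{-ix\cdot\zeta}g\,dx$. Writing the Gaussians as Fourier integrals, we have
$$L_\ell(x)-\log\ell=\frac12\int_0^\infty(1-e^{-t|x|^2})e^{-t\ell^2}\frac{dt}t=\int(1-\cos x\cdot\zeta)\,\nu_\ell(\zeta)\,d\zeta,$$
where $\nu_\ell\ge0$ increases to $(2\pi|\zeta|^2)^{-1}$ as $\ell\downarrow0$. Hence, for $g\in L^2$ with $\int\log(2+|x|)|g|<\infty$,
\begin{equation}\label{fourier}
\iint\big(L_\ell(x-y)-\log\ell\big)g(x)g(y)=\int\big(\hat g(0)^2-|\hat g|^2\big)\nu_\ell .
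\end{equation}
If in addition $\int g=0$, then letting $\ell\to0$ and using Plancherel's theorem gives
\begin{equation}\label{D}
\cD(g):=-\cB(g,g)=\frac1{2\pi}\int\frac{|\hat g|^2}{|\zeta|^2}\ge0,\qquad\Big|\int\varphi g\Big|^2\le|\nabla\varphi|_2^2\,\cD(g)\quad\text{for }\varphi\in C^1_c(\R^2).
\end{equation}

\begin{lemma}\label{lem:riesz}
Let $\Omega$ be a bounded set of area $\pi r^2>0$ and let $\sigma=1_\Omega/|\Omega|$. Then
$$e(\Omega):=\cB(\sigma,\sigma)-\log r+\tfrac14\ge0 .$$
If $r_n\to1$ and $e(\Omega_n)\to0$, then $\sigma_n(\cdot+y_n)\wto\rho_*$ along a subsequence, for suitable $y_n\in\R^2$.
\end{lemma}

\begin{proof}
By scaling we may assume $r=r_n=1$. Let $\sigma\le1/\pi$ be any probability density with finite logarithmic moment. Let $\sigma^*$ be its symmetric decreasing rearrangement and put $m(t)=\sigma^*(B_t)\le\min\{t^2,1\}$. We use $\log|x|=\frac12\int_0^\infty(e^{-t}-e^{-t|x|^2})\,dt/t$, apply Riesz's inequality to each Gaussian, and then use Newton's theorem:
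$$\cB(\sigma,\sigma)\ge\cB(\sigma^*,\sigma^*)=\int_0^\infty\big(1_{\{t>1\}}-m(t)^2\big)\frac{dt}t\ge-\frac14 .$$
Gaussians are strictly decreasing, so equality in the first step forces $\sigma$ to be a translate of $\sigma^*$ \cite[Theorem 3.9]{LL}. Equality in the last step forces $\sigma^*=\rho_*$.

Now let $e(\Omega_n)\to0$. Since $\sigma_n\le1/\pi$, the integrals $\iint\log_+|x-y|\,\sigma_n(x)\sigma_n(y)$ are bounded. So $\int\log_+|x-y_n|\,\sigma_n$ is bounded for suitable $y_n$. Along a subsequence, $\sigma_n(\cdot+y_n)\wto\sigma$ for a density $\sigma$ as above. For each $\ell>0$,
$$\cB(\sigma,\sigma)\le\int(L_\ell*\sigma)\sigma\le\liminf\int(L_\ell*\sigma_n)\sigma_n\le-\tfrac14+C\ell .$$
Hence $\sigma$ is a translate of $\rho_*$.
\end{proof}

\subsection{A sharp bound for the Morse index}

\begin{proposition}\label{prop:count}
There are universal constants $M_0,C$ with the following property. Let $M\ge M_0$ and $\theta=M^{-1/8}$. Let $v\in S$ satisfy $|\nabla v|_2\le M$ and $V_0(v)\le1$, and let $b$ be bounded with $|\nabla b|\le1$. Let $W\subset X$ be a finite-dimensional subspace, $L^2$-orthogonal to $v$, on which
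$$\frac1M|\nabla\phi|_2^2+\int(U+b)\phi^2+2\cB(v\phi,v\phi)\le\theta|\phi|_2^2 .$$
Then
$$\dim W\le(1+C\theta)\frac M{4\pi}\int(C\theta-U-b)_++C\theta M .$$
\end{proposition}

\begin{proof}
Let $\ell=\theta^2$ and define
\begin{align*}
Q_1(\phi)&=\frac{1-\theta}M|\nabla\phi|_2^2+\int(L_\ell*\rho+b-3\theta)\phi^2,\\
Q_2(\phi)&=\frac\theta M|\nabla\phi|_2^2+\int(\theta-3K_\ell*\rho)\phi^2,\\
Q_3(\phi)&=\theta|\phi|_2^2+2\int\big(L_\ell*(v\phi)\big)v\phi .
\end{align*}
By the Cauchy--Schwarz inequality, $\int(K_\ell*(v\phi))v\phi\le\int(K_\ell*\rho)\phi^2$. So $Q_1+Q_2+Q_3\le0$ on $W$. Let $d_i$ be the largest dimension of a subspace of $W$ on which $Q_i\le0$. Then $Q_i$ is positive definite on a subspace of codimension $d_i$, and therefore $\dim W\le d_1+d_2+d_3$.

To bound $d_1$, tile the plane by squares $R$ of side $\theta^3$ and put $\lambda_R=\sup_R(3\theta-L_\ell*\rho-b)$. Since $|\nabla L_\ell|\le1/(2\ell)$, we have $\lambda_R\le4\theta-U-b$ on $R$. By Neumann bracketing, $d_1$ is at most the sum over $R$ of the number of Neumann eigenvalues of $R$ not exceeding $M\lambda_R/(1-\theta)$. This number is zero if $\lambda_R<0$. Otherwise, counting lattice points and using $M|R|=\theta^{-2}$, it is at most
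$$\frac\pi4\bigg(\frac1\pi\sqrt{\frac{M|R|\lambda_R}{1-\theta}}+\sqrt2\bigg)^2\le(1+C\theta)\frac{M|R|}{4\pi}(\lambda_R+C\theta).$$
Summation gives the first term of the asserted bound.

To bound $d_2$, let $\phi_1,\dots,\phi_{d_2}$ be $L^2$-orthonormal with $Q_2(\phi_j)\le0$, and put $g=\sum\phi_j^2$. The Lieb--Thirring inequality $\sum|\nabla\phi_j|_2^2\ge c\int g^2$ (see \cite{LT}) yields
$$\theta d_2\le3\int(K_\ell*\rho)g-\frac{c\theta}M\int g^2\le\frac{CM}\theta|K_\ell*\rho|_2^2\le\frac{CM\ell^2}\theta .$$
Thus $d_2\le C\theta^2M$.

Finally, let $\phi_1,\dots,\phi_{d_3}\in W$ be orthonormal with $Q_3(\phi_j)\le0$. Bessel's inequality for $e^{-ix\cdot\zeta}v$ gives $\sum|\widehat{v\phi_j}|^2\le1-|\hat\rho|^2$. By \eqref{fourier}, the inequality $\nu_\ell\le\nu_{1/M}$, and \eqref{split},
$$\frac{\theta d_3}2\le\int(1-|\hat\rho|^2)\nu_{1/M}=\int(L_{1/M}*\rho)\rho+\log M\le C+\log M .$$
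Thus $d_3\le C\theta M$.
\end{proof}

\subsection{Confinement of solutions}\label{sec:conf}

We now consider weak solutions $v\in S$ of
\begin{equation}\label{E}
-\frac1M\Delta v+(U+b)v=0,\qquad b\in L^\infty(\R^2),\quad M>0 .
\end{equation}
The next lemma collects an Agmon estimate and a Pohozaev identity.

\begin{lemma}\label{lem:id}
Let $v\in S$ solve \eqref{E}.
\begin{itemize}
\item[(i)] For bounded Lipschitz $\psi$ we have $|\nabla(\psi v)|_2^2+M\int(U+b)\psi^2\rho=\int|\nabla\psi|^2\rho$.
\item[(ii)] Let $U+b\ge c>0$ outside a nonempty closed set $\Sigma$, and let $\psi=e^{\alpha\dist(\cdot,\Sigma)}-1$ with $0<\alpha\le\frac12\sqrt{cM}$. Then $|\nabla(\psi v)|_2^2+\frac M2\int(U+b)\psi^2\rho\le2\alpha^2$.
\item[(iii)] For every $C^1$ vector field $Y$ with bounded derivative,
\begin{multline*}
\frac12\iint\frac{(Y(x)-Y(y))\cdot(x-y)}{|x-y|^2}\rho(x)\rho(y)\\
=\int b\,Y\cdot\nabla\rho-\int U\rho\,\dv Y+\frac1M\int\big(2\,\nabla v\cdot DY\nabla v-|\nabla v|^2\dv Y\big).
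\end{multline*}
In particular, $\int b\,\nabla\rho=0$ and $\int b\,x\cdot\nabla\rho=2V_0(v)+\frac12$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), test \eqref{E} with $\psi^2v$. For (ii), apply (i) with the distance truncated at height $n$, use $|\nabla\psi|^2\le2\alpha^2\psi^2+2\alpha^2$, and let $n\to\infty$.

Since $U\to\infty$, part (ii) implies $|x|v\in L^2$. Moreover $v\in H^2_{\rm loc}$, and $\nabla U=\frac x{|x|^2}*\rho$ is bounded because $\rho\in L^1\cap L^3$. For compactly supported $Y$, (iii) follows by multiplying \eqref{E} by $2Y\cdot\nabla v$, integrating by parts, and symmetrizing $\int\rho\,Y\cdot\nabla U$. The general case follows by a cutoff and dominated convergence.
\end{proof}

For the rest of this subsection we consider a sequence of solutions $(v,M,b)$, with the index suppressed, such that
\begin{equation}\label{H1}
M\to\infty,\qquad|\nabla v|_2^2\le CM\log M .
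\end{equation}
We put $\ell=M^{-2/3}$ and $w=M^{-1/8}$, and write $\negl$ for quantities that are $O(M^{-n})$ for every $n$. By \eqref{split}, uniformly in $x$,
\begin{equation}\label{Ulow}
U(x)\ge(L_\ell*\rho)(x)-o(1)\ge\int\log_+|x-y|\,\rho(y)\,dy-\tfrac23\rho(B_1(x))\log M-o(1).
\end{equation}
In particular,
\begin{equation}\label{far}
\rho\wto\rho_*\quad\Longrightarrow\quad\inf\{U(x):|x|\ge M^{1/8}\}\to\infty .
\end{equation}

Weak convergence to $\rho_*$ does not exclude small, highly concentrated pieces of mass outside $B_1$. We rule them out by a balance of forces. From now on we also assume
\begin{equation}\label{H2}
b=b_1+b_2,\qquad|b_1|\le C/M,\qquad|b_2|+|\nabla b_2|\le CM^{-1/2}\log M .
\end{equation}
We call a sequence of real numbers $t$ a \emph{gap} if $U\ge c$ on $\{|x_1-t|\le2w\}$ for large $M$, with a fixed $c>0$.

\begin{lemma}\label{lem:gap}
Fix $r,c>0$ and let $I$ be intervals of fixed length. If $L_r*\rho\ge\pi r/|I|+c$ wherever $\dist(x_1,I)\le2w$, then there is a gap $t\in I$.
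\end{lemma}

\begin{proof}
We have $L_r(x)-L_\ell(x)\le\kappa(x_1):=\frac12\log\frac{r^2+x_1^2}{\ell^2+x_1^2}$. The function $\tilde\kappa(t)=\kappa((|t|-2w)_+)$ has integral $\pi(r-\ell)+4w\log(r/\ell)=\pi r+o(1)$. By averaging over $I$, there is $t\in I$ with
$$\int\tilde\kappa(t-y_1)\rho(y)\,dy\le\pi r/|I|+o(1).$$
For $|x_1-t|\le2w$ we have $\kappa(x_1-y_1)\le\tilde\kappa(t-y_1)$, so \eqref{Ulow} gives $U(x)\ge c-o(1)$.
\end{proof}

\begin{lemma}\label{lem:force}
Let $t$ be a gap, $P_\pm=\{\pm(x_1-t)>w\}$ and $m_\pm=\rho(P_\pm)$. Let $\chi=\chi(x_1)$ be smooth, equal to $0$ on $P_-$ and to $1$ on $P_+$, with $0\le\chi'\le1/w$. Then $m_++m_-=1-\negl$ and
\begin{equation}\label{force}
\int_{P_+}\int_{P_-}\frac{x_1-y_1}{|x-y|^2}\rho(x)\rho(y)\,dy\,dx\le\int\chi b\,\partial_1\rho+\negl .
\end{equation}
If moreover $U\ge1$ outside some disc of radius $M^{1/8}$, then $\min\{m_+,m_-\}=\negl$.
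\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:id}(ii) with $\Sigma=\{|x_1-t|\ge2w\}$ and $\alpha=M^{1/4}$. Since $\alpha w=M^{1/8}$, we get
$$\int_{\{|x_1-t|\le w\}}\big(|\nabla v|^2+(1+|U|)\rho\big)=\negl .$$
Lemma \ref{lem:id}(iii) with $Y=(\chi,0)$ now gives \eqref{force}, because the integrand on its left side is nonnegative.

For the last claim we may assume $m_+\le m_-$, after a reflection. By Lemma \ref{lem:id}(ii), the mass outside the concentric disc of radius $2M^{1/8}$ is $\negl$. So the left side of \eqref{force} is at least $cM^{-3/8}m_+-\negl$.

By \eqref{Ulow}, $U+b\ge-\log M$. Lemma \ref{lem:id}(i) therefore gives $|\nabla(\chi v)|_2^2\le m_+M\log M+\negl$, and hence
$$\int\chi|\nabla\rho|\le2m_+\sqrt{M\log M}+\negl .$$
We use this for the term with $b_1$ and integrate by parts in the term with $b_2$. The right side of \eqref{force} is then at most $Cm_+M^{-1/2}\log M+\negl$. Comparing the two bounds gives $m_+=\negl$.
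\end{proof}

\begin{proposition}\label{prop:force}
Assume \eqref{H1}, \eqref{H2} and $\rho\wto\rho_*$. Let $\xi\to\xi_*$, and let $a\in L^\infty(\R^2)$ be $C^1$ near $\overline{B_1(\xi_*)}$. Then
$$J(v,\xi):=-\int a(x+\xi)\nabla\rho(x)\,dx\ \longrightarrow\ \nabla A(\xi_*).$$
\end{proposition}

\begin{proof}
Fix $\eps>0$, put $I=[1+2\eps,1+3\eps]$, and choose $r\in(0,1)$ with $\pi r/\eps<\log(1+\eps)$. We have $L_r*\rho\ge L_r*(\rho1_{B_2})-o(1)$. The last convolution converges locally uniformly to $L_r*\rho_*\ge\log|x|$, and it is at least $\frac12\log(|x|-2)$ for $|x|\ge3$. Hence $L_r*\rho\ge\log(1+\eps)-o(1)$ uniformly for $x_1\ge1+\eps$.

By Lemma \ref{lem:gap} there is a gap in $I$, and for this gap $m_-\to1$. By \eqref{far} and Lemma \ref{lem:force}, $\rho(\{x_1>1+4\eps\})=\negl$. The same holds in every direction, and finitely many such half-planes cover $\{|x|>1+5\eps\}$. By \eqref{H1} and the Cauchy--Schwarz inequality,
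$$\int_{\{|x|>1+5\eps\}}|\nabla\rho|\to0\qquad\text{for every }\eps>0 .$$
Choose $\tilde a\in C^1_c(\R^2)$ equal to $a$ near $\overline{B_1(\xi_*)}$. Then $J(v,\xi)=\int\nabla\tilde a(x+\xi)\rho+o(1)\to\nabla A(\xi_*)$.
\end{proof}

\section{High energy solutions without symmetry}\label{sec:high}

Let $a\in L^\infty(\R^2)$ be invariant under a discrete group $\Gamma$ of translations. The case $\Gamma=\{0\}$ is the one of main interest.

\begin{definition}
A block $N\subset\R^2/\Gamma$ is \emph{admissible} if it is essential, $a$ is $C^1$ near $\partial N+\overline{B_1}$, and $n_i\cdot\nabla A>0$ on each face $\partial_iN$.
\end{definition}

\begin{theorem}\label{thm:gen}
If $N$ is an admissible block, then \eqref{eq} has a disc sequence whose centres lie in $N$ modulo $\Gamma$.
\end{theorem}

We first derive the existence results of the introduction.

\begin{proof}[Proof of Theorems \ref{thm:main}--\ref{thm:per}]
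For Theorem \ref{thm:per}, take the whole torus $N=\R^2/\Gamma$, which has no faces.

In Theorem \ref{thm:main}, $A$ is $C^2$ near $\overline\Lambda$, because $\nabla A(\xi)=\frac1\pi\int_{\partial B_1}a(\xi+x)x\,ds$. Lemma \ref{lem:block} gives an admissible block, and hence a disc sequence. Now consider any disc sequence, and suppose that a subsequence of its centres tends to a point $\xi_*$ such that $a$ is $C^1$ near $\overline{B_1(\xi_*)}$. Then $M=|u_k|_2^2$ and $v=M^{-1/2}u_k(\cdot+\xi_k)$ satisfy \eqref{E} with $b=a(\cdot+\xi_k)/M$. Testing with $v$ and using \eqref{grad} gives \eqref{H1}. By Lemma \ref{lem:id}(iii), $J(v,\xi_k)=0$. So Proposition \ref{prop:force} yields $\nabla A(\xi_*)=0$.

We turn to Theorem \ref{thm:classes}. In case (i), choose by Sard's theorem a regular value $t$ of $A$ between the two minima, or between the two maxima. For minima, take $O=\Lambda$, $g_1=A-t$ and $\epsilon_1=1$; then $N^-=\emptyset$. For maxima, take $g_1=t-A$ and $\epsilon_1=-1$; then $N^-=\partial N$ and $\check H^2(N,N^-)\ne0$. Both blocks are admissible. Case (ii) is case (i) with a large disc $\Lambda$.

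In case (iii) we again have $A\to a_\infty$, so (i) applies unless $A\equiv a_\infty$. We claim that $g=a-a_\infty$ then vanishes, so that Theorem \ref{thm:per} applies. This is a classical argument from the Pompeiu problem. We have $g*1_{B_1}=0$, and $\widehat{1_{B_1}}=2\pi J_1(|\zeta|)/|\zeta|$ vanishes only on a discrete family of circles $|\zeta|=j>0$, to first order. Let $\hat\varphi\in C_c^\infty$ have support disjoint from all these circles except possibly $|\zeta|=j$. Then $(|\zeta|^2-j^2)\hat\varphi$ is the product of $\widehat{1_{B_1}}$ and a test function, so $(\Delta+j^2)(g*\varphi)=0$. Either decay hypothesis passes to $g*\varphi$ and implies $\int_{B_R}|g*\varphi|^2=o(R)$. By Rellich's theorem \cite{Re}, a solution of the Helmholtz equation with this property is zero. A partition of unity gives $\hat g=0$.

The stability of (i) is clear. For density, fix $\varphi\in C_c^\infty(B_1)$ with $\int\varphi=\pi$. Given $\eps>0$, choose $\xi_0$ with $A(\xi_0)>\sup A-\eps$. The disc average of $a+\eps\varphi(\cdot-\xi_0)$ exceeds $\sup A$ at $\xi_0$ and equals $A$ on $\partial B_2(\xi_0)$.
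\end{proof}

It remains to prove Theorem \ref{thm:gen}. For large $k$ put
$$\delta=k^{-1/16},\qquad M=16ke^s\quad\text{with }|s|\le\delta .$$
Note that $M^{-1/8}=O(\delta^2)$. To fix the position of $v$ we use the bounded barycentre
$$\beta(\rho)=\int h\rho,\qquad h(x)=\nabla\sqrt{1+|x|^2}.$$
The field $h$ is odd, $|h|\le1$, and $Dh$ is positive definite with $|Dh|\le(1+|x|^2)^{-1/2}$. For $v\in S$, write $\beta=\beta(\rho)$ and define
$$\cE(v,s,\xi)=\frac1{2M}\int\big(|\nabla v|^2+a(x+\xi)v^2\big)+\frac14V_0(v)+\frac\delta4|\beta|^2,\qquad f=M^2\cE .$$
If $\beta=0$, then $f=\Phi(\sqrt M\,v(\cdot-\xi))$. Put
\begin{equation}\label{mu}
\mu:=\partial_v\cE\,[v]=2\cE+\tfrac12V_0(v)+\tfrac\delta2|\beta|^2,\qquad b:=\frac{a(\cdot+\xi)}M+\delta\beta\cdot h-\mu .
\end{equation}
Critical points of $\cE(\cdot,s,\xi)$ on $S$ solve \eqref{E} with this $b$. At such a point the Hessian on $S$ is
$$Q(\phi)=\frac1M|\nabla\phi|_2^2+\int(U+b)\phi^2+2\cB(v\phi,v\phi)+2\delta\Big|\int hv\phi\Big|^2 .$$
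We define $Q$ by this formula at every $(v,s,\xi)$. The derivatives in the parameters are
\begin{equation}\label{par}
\partial_sf=\tfrac12M^2\mu,\qquad\nabla_\xi f=\tfrac12M\,J(v,\xi).
\end{equation}
The quantities $f,\mu,J$ are continuous in $(v,s,\xi)$, since translations act continuously on $L^1$.

\subsection{An upper bound for the energy}

Let $T_sv=e^{s/2}v(e^{s/2}\,\cdot)$. Let $G$ be spanned by the first $k$ eigenfunctions of $H=-\frac1{16k}\Delta+\frac12|x|^2$.

\begin{lemma}\label{lem:test}
For large $k$ we have $f(T_sv,s,\xi)\le16k^2(1+Ck^{-1/2})$ for all $v\in S\cap G$, $|s|\le\delta$ and $\xi\in\R^2$.
\end{lemma}

\begin{proof}
The eigenvalues of $H$ are $j/\sqrt{8k}$ with multiplicity $j$, for $j\ge1$. The $k$-th one has $j\le\sqrt{2k}+1$. So $\langle Hv,v\rangle\le\frac12+k^{-1/2}$, and in particular $\int|x|^2\rho\le2$. By \eqref{disc},
$$V_0(v)=2\cB(\rho,\rho_*)+\tfrac14-\cD(\rho-\rho_*)\le\int|x|^2\rho-\tfrac34-\cD(\rho-\rho_*).$$
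Since $h$ is odd, $\beta((T_sv)^2)=\int h(e^{-s/2}x)(\rho-\rho_*)$. Cut off $h(e^{-s/2}\cdot)$ between the radii $k$ and $2k$. This changes the integral by $O(k^{-2})$ and gives a field with Dirichlet integral $O(\log k)$. By \eqref{D} and $\delta\log k\to0$,
$$\delta|\beta((T_sv)^2)|^2\le\cD(\rho-\rho_*)+Ck^{-4}.$$
We also have $|\nabla T_sv|_2^2=e^s|\nabla v|_2^2$ and $V_0(T_sv)=V_0(v)-s/2$. Hence
$$\cE(T_sv,s,\xi)\le\frac12\langle Hv,v\rangle-\frac3{16}-\frac s8+\frac Ck\le\frac{1-2s}{16}+Ck^{-1/2}.$$
The claim follows from $e^{2s}(1-2s)\le1$.
\end{proof}

\subsection{The shape of points with large index}

We call $(v,s,\xi)\in S\times[-\delta,\delta]\times N$ a \emph{$k$-point} if $f(v,s,\xi)\le16k^2(1+\delta^2)$ and $Q\le0$ on a $(k-4)$-dimensional subspace of $X$ that is $L^2$-orthogonal to $v$. Let $\mathcal K_k$ be the closure of the set of $k$-points, where $S$ carries the topology of $X$.

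\begin{proposition}\label{prop:shape}
Every sequence $(v,s,\xi)\in\mathcal K_k$ with $k\to\infty$ satisfies \eqref{H1}, has $V_0(v)\le1$ for large $k$, and satisfies
$$\rho\wto\rho_*,\qquad8\cE=\tfrac12-s+o(\delta).$$
\end{proposition}

\begin{proof}
By continuity it suffices to consider $k$-points, and we may pass to subsequences. The energy bound gives
\begin{equation}\label{Eup}
8\cE\le\tfrac12e^{-2s}(1+\delta^2)\le\tfrac12-s+C\delta^2 .
\end{equation}
This implies $V_0(v)\le1$ and, by \eqref{grad}, also \eqref{H1}.

We have $|a|/M\le\theta$, and the last term of $Q$ is nonnegative. So Proposition \ref{prop:count} applies with $\delta\beta\cdot h-\mu$ in place of $b$. Since $k=Me^{-s}/16$, it gives
\begin{equation}\label{Ilow}
\mathcal I:=\int(\mu+C\theta-U-\delta\beta\cdot h)_+\ge\frac\pi4e^{-s}(1-C_1\delta^2).
\end{equation}
Let $\Omega$ be the bounded set on which the integrand is positive. Write $|\Omega|=\pi r^2$ and $\sigma=1_\Omega/|\Omega|$. We insert \eqref{mu} and complete two squares:
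\begin{align*}
\frac{\mathcal I}{\pi r^2}&=2\cE+C\theta+\tfrac12\cB(\rho,\rho)-\cB(\rho,\sigma)+\tfrac\delta2|\beta|^2-\delta\beta\cdot\beta(\sigma)\\
&=2\cE+C\theta+\tfrac18-\tfrac12\log r-\tfrac12\mathcal R,
\end{align*}
where
$$\mathcal R=e(\Omega)+\cD(\rho-\sigma)+\delta|\beta(\sigma)|^2-\delta|\beta-\beta(\sigma)|^2 .$$
With $t=r^{-2}e^{-s}(1-C_1\delta^2)$, the inequalities \eqref{Ilow} and \eqref{Eup} give
\begin{equation}\label{key}
(t-1-\log t)+2\mathcal R\le8\cE-\tfrac12+s+C\delta^2\le C'\delta^2 .
\end{equation}

The only negative term on the left is the last term of $\mathcal R$, and it is $O(\delta)$. Hence $r\to1$, $e(\Omega)\to0$ and $\cD(\rho-\sigma)\to0$. By Lemma \ref{lem:riesz} and \eqref{D}, there are points $y_k$ such that both $\sigma(\cdot+y_k)$ and $\rho(\cdot+y_k)$ converge weakly to $\rho_*$. Since $h$ is bounded and Lipschitz, both $\beta$ and $\beta(\sigma)$ equal $(h*\rho_*)(y_k)+o(1)$.

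The negative term in \eqref{key} is therefore $o(\delta)$. It follows that $\beta(\sigma)\to0$ and $8\cE-\frac12+s=o(\delta)$. Finally, $h*\rho_*$ is the gradient of a strictly convex radial function, so $(h*\rho_*)(y_k)\to0$ forces $y_k\to0$.
\end{proof}

\subsection{Existence of constrained solutions}

\begin{proposition}\label{prop:constr}
For large $k$ there is $(v,s,\xi)\in\mathcal K_k$ such that $v$ solves \eqref{E} with $b$ given by \eqref{mu}, and
\begin{equation}\label{KKT}
s\mu\ge0,\qquad\mu=0\ \text{ if }|s|<\delta,\qquad-J(v,\xi)\in\mathcal C(\xi).
\end{equation}
\end{proposition}

\begin{proof}
Fix a large $k$. Adding the function $g_0=s^2-\delta^2$ with $\epsilon_0=-1$ makes $[-\delta,\delta]\times N$ a block. It is essential by the K\"unneth formula.

Let $E_n\subset C_c^\infty(\R^2)$ be increasing finite-dimensional spaces whose union is dense in $X$. We equip them with the $L^2$ norm, and let $\Pi_n$ be the $X$-orthogonal projection onto $E_n$. The function $f$ is smooth for $v\in S\cap E_n$. For large $n$, the maps
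$$\gamma_n(v,s,\xi)=\Pi_nT_sv/|\Pi_nT_sv|_2,\qquad v\in S\cap G\cong S^{k-1},$$
are well defined and odd in $v$, and they converge uniformly to $T_sv$ in $X$. Shrinking $s$ to $0$ deforms $\gamma_n$ to a map independent of the parameters. By Lemma \ref{lem:test}, Theorem \ref{thm:abs} applies for large $n$ with $d=3$ and $c=16k^2(1+\delta^2)$. In view of \eqref{par}, it yields $k$-points $(v_n,s_n,\xi_n)$ that satisfy \eqref{KKT}, with $v_n\in E_n$ and
\begin{equation}\label{gal}
\frac1{M_n}\int\nabla v_n\cdot\nabla\phi+\int(U_n+b_n)v_n\phi=0\qquad\text{for }\phi\in E_n .
\end{equation}

By Proposition \ref{prop:shape}, if $k$ is large then the $v_n$ are bounded in $H^1$, $V_0(v_n)\le1$, and $\rho_n(B_2)\ge\frac12$. So \eqref{split} with $\ell=1$ gives
\begin{equation}\label{coer}
U_n\ge\tfrac12\log(1+|x|)-C_k .
\end{equation}
Since $\int U_n\rho_n\le1$, the sequence $(v_n)$ is bounded in $X$. Consequently $|b_n|\le C_k$ and $|U_n|\le\log(1+|x|)+C_k$. Along a subsequence, $(s_n,\xi_n)\to(s,\xi)$, and $v_n\to v$ weakly in $X$ and strongly in $L^2$.

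Test \eqref{gal} with $\phi_n=v_n-\Pi_nv$. Both $\phi_n$ and $|\phi_n|$ tend to $0$ weakly in $X$ and strongly in $L^2$, while $\Pi_nv\to v$ in $X$. Therefore
$$\frac1{M_n}|\nabla\phi_n|_2^2+\int U_n\phi_n^2\to0 .$$
By \eqref{coer}, $v_n\to v$ in $X$. We may now pass to the limit in \eqref{gal} and in the closed conditions \eqref{KKT}.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:gen}}

Let $(v,s,\xi)$ be given by Proposition \ref{prop:constr}, and let $k\to\infty$. By Proposition \ref{prop:shape}, $\rho\wto\rho_*$, and so $\beta\to0$. We show that $\mu=0$ and $\beta=0$ for large $k$.

\emph{Step 1: $\mu=0$.} By \eqref{mu}, $\mu$ is bounded above. So \eqref{far} gives $U+b\ge1$ for $|x|\ge M^{1/8}$, and Lemma \ref{lem:id}(ii) with $\alpha=1$ gives $\int|x|^2\rho\le CM^{1/4}$. Thus
$$\frac1M\Big|\int a(x+\xi)\,x\cdot\nabla\rho\Big|\le CM^{-3/8}\sqrt{\log M}=o(\delta).$$
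Integration by parts shows $\int\delta(\beta\cdot h)\,x\cdot\nabla\rho=O(\delta|\beta|)=o(\delta)$. The dilation identity in Lemma \ref{lem:id}(iii) therefore becomes $\mu=V_0(v)+\frac14+o(\delta)$. Eliminating $V_0(v)$ by \eqref{mu} and using Proposition \ref{prop:shape}, we obtain
$$\mu=4\cE-\tfrac14+o(\delta)=-\tfrac s2+o(\delta).$$
If $|s|=\delta$, this contradicts $s\mu\ge0$ for large $k$. So $|s|<\delta$, and $\mu=0$ by \eqref{KKT}.

\emph{Step 2: $\beta=0$.} The translation identity in Lemma \ref{lem:id}(iii) reads
\begin{equation}\label{trans}
J(v,\xi)=-M\delta\Big(\int Dh\,\rho\Big)\beta .
\end{equation}
The matrix in brackets converges to the positive definite matrix $\int Dh\,\rho_*$. Since $|J|\le2|a|_\infty|\nabla v|_2$, we get $\delta|\beta|\le CM^{-1/2}\log M$. Together with $\mu=0$, this proves \eqref{H2}.

Suppose that $\xi\in\partial N$ for infinitely many $k$, and pass to a subsequence with $\xi\to\xi_*\in\partial N$. Proposition \ref{prop:force} and \eqref{KKT} give $-\nabla A(\xi_*)\in\mathcal C(\xi_*)$. But admissibility implies $\nabla A(\xi_*)\neq0$ and $p\cdot\nabla A(\xi_*)\ge0$ for all $p\in\mathcal C(\xi_*)$, a contradiction. So $\xi$ is an interior point of $N$ for large $k$. Then $J=0$ by \eqref{KKT}, and $\beta=0$ by \eqref{trans}.

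Hence $u_k=\sqrt M\,v(\cdot-\xi)$ solves \eqref{eq}. It satisfies $|u_k|_2^2=M=(16+o(1))k$ and $\Phi(u_k)=M^2\cE=(16+o(1))k^2$. Since $\rho\wto\rho_*$, these solutions form a disc sequence. \qed

\section{Potentials without high energy solutions}\label{sec:no}

Theorem \ref{thm:no} rests on the following localization property, which holds for all solutions of high energy.

\begin{proposition}\label{prop:loc}
Let $a\in W^{1,\infty}(\R^2)$. For every solution $u$ of \eqref{eq} with $\Phi(u)$ large enough, there is $\xi\in\R^2$ such that $\int e^{|x-\xi|}u^2\le2e^{36}\int u^2$.
\end{proposition}

\begin{proof}
Consider a sequence of solutions $u=\sqrt Mv$ with $v\in S$ and $\Phi(u)\to\infty$. Then \eqref{E} holds with $b=a/M$. Testing with $v$ gives
$$|\nabla v|_2^2+\int a\rho=-MV_0(v)=4\Phi(u)/M .$$
Recall that $-V_0(v)\le\log|\nabla v|_2+C$. If $M$ were bounded along a subsequence, then $|\nabla v|_2$ and $\Phi(u)$ would be bounded too. So $M\to\infty$, \eqref{H2} holds, and \eqref{H1} follows from \eqref{grad}. Since $L_2*\rho\ge\log2>2\pi/20$, Lemma \ref{lem:gap} shows that every interval of length $20$ contains a gap, in any Cartesian coordinates.

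We claim that $\{U\le1\}$ has diameter at most $M^{1/8}$ for large $M$. Otherwise, along a subsequence and in suitable coordinates, this set contains two points $x^\pm=(\pm d/2,0)$ with $d>M^{1/8}$. Put $p_\pm=\rho(B_1(x^\pm))$. By \eqref{Ulow},
$$\int\log_+|x^\pm-y|\,\rho(y)\,dy\le\tfrac23p_\pm\log M+2 .$$
It follows that
$$\log(d/2)\le\tfrac23(p_++p_-)\log M+4,\qquad p_\mp\log(d-1)\le\tfrac23p_\pm\log M+2 .$$
The first inequality gives $d\le CM^{2/3}$ and $p_++p_-\ge\frac16$. The second then shows that both $p_+$ and $p_-$ are bounded away from zero. For a gap $t\in[0,20]$, the left side of \eqref{force} is at least $c/d\ge c'M^{-2/3}$. After integration by parts, the right side is at most $|\nabla a|_\infty/M+\negl$. This contradiction proves the claim.

Now move the origin to a point $\xi$ such that each coordinate axis bisects the mass. Apply Lemma \ref{lem:force} to gaps in $[1,21]$ in the four coordinate directions. It gives $\rho(\R^2\setminus B_{32})=\negl$. By \eqref{Ulow}, $U+b\ge\log4-o(1)\ge1$ for $|x|\ge36$. Lemma \ref{lem:id}(ii) with $\alpha=1$ yields $\int(e^{(|x|-36)_+}-1)^2\rho\le4/M$, which implies the assertion.
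\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Take $\eps_0=e^{-37}$. By Gronwall's lemma,
$$|\nabla a(x)-\nabla a(\xi)|\le(e^{\eps_0|x-\xi|}-1)|\nabla a(\xi)|\le\eps_0e^{|x-\xi|}|\nabla a(\xi)|\qquad\text{for all }x,\xi .$$
Since $a$ is nonconstant, $\nabla a$ vanishes nowhere. Suppose that $u$ is a solution of large energy, and let $\xi$ be given by Proposition \ref{prop:loc}. Lemma \ref{lem:id}(iii) gives $\int u^2\nabla a=0$. Hence $|\nabla a(\xi)|\le2e^{36}\eps_0|\nabla a(\xi)|$, a contradiction.

For the example, let $\vartheta$ be smooth with $\vartheta=2\pi$ on $[0,1]$ and $\vartheta=0$ on $[2,\infty)$. In polar coordinates put
$$g=\tanh\big(r\cos(\varphi+\vartheta(r))\big).$$
The argument of $\tanh$ is the first component of a diffeomorphism of $\R^2$, so $\nabla g\ne0$ everywhere. Outside $B_2$ we have $g=\tanh x_1$. Thus $g\in W^{1,\infty}$ and $|D^2g|\le C|\nabla g|$ in $\R^2$. On the curve $\varphi=-\vartheta(r)$ the gradient points radially outwards, so it takes every direction. The potential $a(x)=g(\eps_0x/C)$ has the required properties.
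\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} A. Bahri, P.-L. Lions, Morse index of some min-max critical points. I. Application to multiplicity results, Comm. Pure Appl. Math. 41 (1988), 1027--1037.
\bibitem{BCS} D. Bonheure, S. Cingolani, S. Secchi, Concentration phenomena for the Schr\"odinger--Poisson system in $\R^2$, Discrete Contin. Dyn. Syst. Ser. S 14 (2021), 1631--1648.
\bibitem{CCW} O. Cabrera, S. Cingolani, T. Weth, A new framework for Ljusternik--Schnirelmann theory and its application to planar Choquard equations, arXiv:2502.18421.
\bibitem{CCT} J. Chen, S. Chen, X. Tang, Ground state solutions for asymptotically periodic Schr\"odinger--Poisson systems in $\R^2$, Electron. J. Differential Equations 2018, No. 192.
\bibitem{CW} S. Cingolani, T. Weth, On the planar Schr\"odinger--Poisson system, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 169--197.
\bibitem{CZ} C. Conley, E. Zehnder, Morse-type index theory for flows and periodic solutions for Hamiltonian equations, Comm. Pure Appl. Math. 37 (1984), 207--253.
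\bibitem{DW} M. Du, T. Weth, Ground states and high energy solutions of the planar Schr\"odinger--Poisson system, Nonlinearity 30 (2017), 3492--3515.
\bibitem{DX} M. Du, J. Xu, Ground states of planar Schr\"odinger--Poisson systems with an unbounded potential, arXiv:2402.08685.
\bibitem{GM} D. Gromoll, W. Meyer, On differentiable functions with isolated critical points, Topology 8 (1969), 361--369.
\bibitem{Li} Y. Y. Li, On a singularly perturbed elliptic equation, Adv. Differential Equations 2 (1997), 955--980.
\bibitem{LL} E. H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, 2001.
\bibitem{LT} E. H. Lieb, W. Thirring, Inequalities for the moments of the eigenvalues of the Schr\"odinger Hamiltonian and their relation to Sobolev inequalities, in \emph{Studies in Mathematical Physics}, Princeton University Press, 1976, 269--303.
\bibitem{LYY} W. Long, C. Yan, J. Ye, Multiple solutions for planar Schr\"odinger--Poisson system with logarithmic nonlinearity, arXiv:2609.24043.
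\bibitem{MS} R. Molle, A. Sardilli, On a planar Schr\"odinger--Poisson system involving a non-symmetric potential, Proc. Edinb. Math. Soc. 65 (2022), 1133--1146.
\bibitem{Re} F. Rellich, \"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten, Jahresber. Deutsch. Math.-Verein. 53 (1943), 57--65.
\bibitem{St} J. Stubbe, Bound states of two-dimensional Schr\"odinger--Newton equations, arXiv:0807.4059.
\bibitem{Ta} K. Tanaka, Morse indices at critical points related to the symmetric mountain pass theorem and applications, Comm. Partial Differential Equations 14 (1989), 99--128.
\end{thebibliography}

\end{document}
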